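\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Yang--Mills replacement in higher dimensions and the convergence of its iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

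\begin{document}

\begin{abstract}
Berchenko-Kogan proved that a connection with small energy on a ball in a four-manifold can be deformed, continuously modulo gauge and with monotone energy, into one that is Yang--Mills on the ball. We extend his theorem to every dimension $n\ge4$, measuring curvature in the scale-invariant Morrey norm. We also extend it from balls to all smooth domains whose first relative cohomology with flat adjoint coefficients vanishes. The replacement is an equivariant map on the connections themselves, and in dimension four it is real analytic. We then take up his question about repeating the process on a closed four-manifold. From any starting connection, greedily chosen replacements subconverge to a Yang--Mills connection and finitely many bubbles, with no loss of energy. If one subsequence does not bubble, then the whole sequence converges, with no change of gauge.
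\end{abstract}

\maketitle

\section{Introduction}

This article carries Yang--Mills replacement beyond four-dimensional balls and describes what happens when it is repeated. In a replacement step, one lowers the energy of a field by exchanging it, on some region, for a critical point with the same boundary values. Jost \cite{jost} and Colding and Minicozzi \cite{cm} developed this method for maps from surfaces, and Berchenko-Kogan \cite{bk} brought it to gauge theory. His main result \cite[Theorem 3.13]{bk} concerns a smooth ball $B^4$ in a compact four-manifold and the gauge equivalence classes of $L^2_1$ connections $B$ with $\norm{F_B}_{L^2(B^4)}<\epsilon$. It provides a continuous map to classes that are Yang--Mills on the ball and unchanged outside it, along with an energy-monotone homotopy between this map and the identity.

Our main result, Theorem \ref{main}, contains that theorem and strengthens it in three ways. First, the base manifold may have any dimension $n\ge4$. The hypothesis on the region $\Omega$ of replacement becomes
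\[
\sup_{x\in\Omega,\,r>0}\ r^{4-n}\int_{\Omega\cap B_r(x)}|F_B|^2<\epsilon^2,
\]
which for $n=4$ is the original one. Second, $\Omega$ need not be a ball. It may be any smooth domain with connected boundary for which $\pi_1(\pO)\to\pi_1(\Omega)$ is onto, such as a tubular neighborhood of a surface in a four-manifold. The precise hypothesis is cohomological, and it is necessary as well as sufficient for the convexity estimate behind the theorem. Third, we replace connections and not just their equivalence classes. The replacement $A=R(B)$ equals $B$ outside $\Omega$, the map $R$ commutes with gauge transformations, and the segment $B_t=(1-t)A+tB$ satisfies
\[
\E(B_t)-\E(B_s)\ge\kappa\,(t^2-s^2)\int_\Omega|\nabla_B(A-B)|^2+|A-B|^2\qquad(0\le s\le t\le1),
\]
where $\E$ is the energy. In dimension four $R$ is real analytic.

On a ball, we show moreover that $A$ is the unique minimizer, up to gauge, among competitors of arbitrary energy. For $n\ge5$, this statement and the interior smoothness of $A$ are proved only when $B$ is a limit of smooth connections obeying the same curvature bound. That includes all $L^{n/2}_1$ connections obeying the bound. The rest of the theorem needs no such assumption.

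The introduction of \cite{bk} leaves open whether repeated replacement produces a global Yang--Mills connection, and what can be said about its bubbling. Theorem \ref{iteration} answers these questions on closed four-manifolds when the balls are chosen greedily. The key point is that the available drop in energy controls the full gradient of $\E$, uniformly as energy concentrates. We obtain subsequential convergence with an energy identity in all cases, and convergence of the whole sequence in the absence of bubbling. We do not prove that the limit is unique when bubbles form.

The four-dimensional Dirichlet problem has been studied by Marini \cite{marini}, Isobe and Marini \cite{im}, and Rivi\`ere \cite{riv}. In supercritical dimension, Petrache and Rivi\`ere \cite{pr} find minimizers in a class of weak connections, which may be singular. These works do not construct a replacement map. The Morrey norm above is the one used in the regularity theory of Meyer and Rivi\`ere \cite{mr} and Tao and Tian \cite{tt}. Their Coulomb gauges require a smooth approximation that preserves the Morrey bound. Caniato and Rivi\`ere \cite{cr} construct such approximations in dimension five.

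The construction in \cite{bk} rests on Coulomb gauges relative to the trivial connection. We never put $B$ in a good gauge, and so avoid the approximation problem. We solve directly for the tensor $A-B$, subject to $d_B^*(A-B)=0$, and reduce the estimates to scalar ones by Kato's inequality. Several ingredients are borrowed. Covariant estimates of this type are standard in Taubes's work \cite{t84,t88}. The gauge-fixing term is the one used for the Yang--Mills flow \cite[Section 6.3]{dk}, and our proof that it vanishes adapts an argument of Leinfelder and Simader \cite{ls}. Hardy's inequality has been used to prove energy convexity for maps, for example in \cite{hhw,ll}; we combine it with a radial gauge based at the boundary. Maximizing the drop in energy over disjoint collections of balls is an idea from \cite{cm}. The bubbling of Palais--Smale sequences was analyzed by Taubes \cite{t84,t88}, and we give direct proofs of what we need. The final convergence argument is that of Simon \cite{simon}, in the discrete form of \cite{ama}.

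Section \ref{prelim} sets up the function spaces. Section \ref{replacement} constructs the replacement and proves the main result. Section \ref{repeated} treats repeated replacement. The supporting linear estimates are proved in Section \ref{linear}, which depends only on Section \ref{prelim}.

\section{Preliminaries}\label{prelim}

\subsection{Connections and domains}
Let $G\subset U_N$ be a compact Lie group, and let $P\to X$ be a smooth principal $G$-bundle over a compact Riemannian manifold of dimension $n\ge4$. A \emph{domain} is a compact connected $n$-dimensional submanifold $\Omega\subset X$ with nonempty smooth boundary $i\colon\pO\to\Omega$. Forms take values in $\ad P$. We write $\norm\cdot_p$ for the $L^p$ norm, and $\norm\cdot$ and $\pair\cdot\cdot$ for the $L^2$ norm and pairing. These are taken over $\Omega$ except in Section \ref{repeated}.

Fix a smooth connection $B_*$. As in \cite{bk}, $L^2_d$ is the Banach space of one-forms $b\in L^4$ with $d_{B_*}b\in L^2$. Smooth forms are dense in it. Our space of connections is $\A=B_*+L^2_d(X)$, and the energy is $\E(B)=\frac12\int_X|F_B|^2$. A sequence converges in $\A$ exactly when it converges in $L^4$ and its curvatures converge in $L^2$. Each $L^4_1$ gauge transformation acts on $\A$ as a continuous affine map, locally by $g(d+b)=d+gbg^{-1}-(dg)g^{-1}$. With $[c\cdot v]=\sum_j[c_j,v_j]$ in an orthonormal frame,
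\begin{equation}\label{expand}
F_{B+c}=F_B+d_Bc+\tfrac12[c\wedge c],\qquad d_{B+c}v=d_Bv+[c\wedge v],\qquad d_{B+c}^*v=d_B^*v-[c\cdot v].
\end{equation}

Let $L^2_{d,0}$ be the closure in $L^2_d(\Omega)$ of the smooth forms supported in the interior of $\Omega$. We extend its elements to $X$ by zero. It contains every form on $\Omega$ whose extension by zero across $\pO$ is in $L^2_d$, as one sees by translating inward in boundary charts and mollifying. In particular it contains
\[
W=\{v\in L^2_1(\Omega)\cap L^4(\Omega): i^*v=0\}.
\]
A connection $A$ is \emph{Yang--Mills on $\Omega$} if $\pair{F_A}{d_Av}=0$ for all $v\in L^2_{d,0}$. For small energy on a four-ball this agrees with the variational definition in \cite{bk}, by \cite[Proposition 3.3 and Theorem 4.6]{bk}.

\begin{definition}
A domain $\Omega$ is \emph{rigid} if $H^1(\Omega,\pO;\mathfrak g_\rho)=0$ for every homomorphism $\rho\colon\pi_1(\Omega)\to G$, where $\mathfrak g_\rho$ is the associated flat adjoint bundle.
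\end{definition}

If $\pO$ is connected and $\pi_1(\pO)\to\pi_1(\Omega)$ is onto, then the pair $(\Omega,\pO)$ is $1$-connected, so $\Omega$ is rigid. Examples are balls, tubular neighborhoods of closed connected submanifolds of codimension at least two, and complements of balls in closed simply connected manifolds.

\subsection{Morrey norms}
For $x\in\Omega$, set $D_r=D_r(x)=\Omega\cap B_r(x)$ and
\[
\norm f_M=\sup_{x\in\Omega,\,r>0}r^{2-n/2}\norm f_{L^2(D_r(x))},\qquad \A_\epsilon=\{B\in\A:\norm{F_B}_M<\epsilon\}.
\]
We give $\A_\epsilon$ the topology induced from $\A$. H\"older's inequality gives $\norm f_M\le C\norm f_{n/2}$, and $\norm f_M=\norm f$ when $n=4$. We use two known scalar inequalities. They pass from $\R^n$ to compact manifolds with boundary by a partition of unity and reflection.

\begin{lemma}\label{scalar}
Let $u\in L^2_1(\Omega)$ be a real function.
\begin{enumerate}
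\item {\rm(Fefferman--Phong \cite{fef,cf})} For $1<p\le n/2$ and any function $V$,
\[
\int_\Omega|V|u^2\le C_p\sup_{x,r}\bigl(r^{2-n/p}\norm V_{L^p(D_r(x))}\bigr)\norm u_{L^2_1}^2.
\]
\item {\rm(Adams \cite{adams})} $\norm{u^2}_M\le C(\norm{\nabla u}_M+\norm u_M)^2$.
\end{enumerate}
\end{lemma}

For $B\in\A$, define the gauge-invariant norms
\[
\norm v_B^2=\norm{\nabla_Bv}^2+\norm v^2,\qquad \norm v_{B,M}=\norm{\nabla_Bv}_M+\norm v_M.
\]
Let $H_B$ be the Hilbert space of one-forms with $\norm v_B<\infty$ and $i^*v=0$. The trace makes sense because such forms are in $L^{4/3}_1$. Let $Y_B\subset H_B$ be the Banach space on which $\norm v_{B,M}<\infty$.

Note that $H_B\cap L^4=W$. The truncations $\min(1,m/|v|)v\in W$ converge to $v$ in $H_B$. Hence the smooth forms with $i^*v=0$, which are dense in $W$, are dense in $H_B$. Kato's inequality $|\nabla|v||\le|\nabla_Bv|$ and Lemma \ref{scalar} with $p=2$ give
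\begin{equation}\label{mult}
\int_\Omega|V||v|^2\le C\norm V_M\norm v_B^2,\qquad \norm{|c|^2}_M\le C\norm c_{B,M}^2,\qquad \norm{|c||v|}\le C\norm c_{B,M}\norm v_B,
\end{equation}
with $C$ independent of $B$. The third inequality follows from the first two. In particular $Y_B\subset W$.

\subsection{The Weitzenb\"ock formula}
Put $Q_B(c,v)=\pair{d_Bc}{d_Bv}+\pair{d_B^*c}{d_B^*v}$. For smooth $B$ and smooth $c,v$ with $i^*c=i^*v=0$,
\begin{equation}\label{weitz}
Q_B(c,v)=\pair{\nabla_Bc}{\nabla_Bv}+\pair{\mathcal R_Bc}v+\int_\pO h\,c\cdot v.
\end{equation}
Here $\mathcal R_B$ is the Ricci tensor plus a term linear in $F_B$, and $h$ is the mean curvature, equal to $n-1$ on the unit sphere. By approximating $B$, the formula extends to $B\in\A$. If $\norm{F_B}_M<\infty$, it then extends to $c,v\in H_B$ by \eqref{mult}. We always control the boundary term by applying the trace inequality
\begin{equation}\label{trace}
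\int_\pO u^2\le\tau\norm{\nabla u}^2+C_\tau\norm u^2\qquad(\tau>0)
\end{equation}
to a scalar function such as $|c|$.

\section{Yang--Mills replacement}\label{replacement}

In this section $\Omega$ is a rigid domain. Constants depend only on the Riemannian manifold $\Omega$ and on $G$. We decrease $\epsilon$ several times, which changes neither the replacement nor the other constants.

\subsection{The Dirichlet problem}

\begin{proposition}\label{existence}
For every sufficiently small $\delta>0$ there is an $\epsilon>0$ such that the following holds. For each $B\in\A_\epsilon$ there is exactly one $c\in Y_B$ such that $\norm c_{B,M}\le\delta$, $d_B^*c=0$, and $B+c$ is Yang--Mills on $\Omega$. It satisfies $\norm c_{B,M}\le C\norm{F_B}_M$.
\end{proposition}

We will solve the elliptic equation
\begin{equation}\label{deturck}
\pair{F_{B+c}}{d_{B+c}v}+\pair{d_B^*c}{d_{B+c}^*v}=0\qquad\text{for all }v\in W.
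\end{equation}
The next lemma shows that the extra term vanishes. It needs no smallness assumption.

\begin{lemma}\label{multiplier}
Let $A\in\A$, and let $\psi$ be an $L^2$ section of $\ad P$ over $\Omega$. If $\pair{F_A}{d_Av}+\pair\psi{d_A^*v}=0$ for all $v\in W$, then $\psi=0$.
\end{lemma}
\begin{proof}
Fix a smooth section $f$ and smooth connections $A_k\to A$ in $\A$. Solve $d_{A_k}^*d_{A_k}\xi_k=f$ with $\xi_k=0$ on $\pO$. By Kato's inequality and the maximum principle, $\norm{\xi_k}_\infty$ is bounded. The smooth form $u_k=d_{A_k}\xi_k$ satisfies
\[
i^*u_k=0,\qquad d_{A_k}u_k=[F_{A_k},\xi_k],\qquad d_{A_k}^*u_k=f,
\]
and $\norm{u_k}^2=\pair f{\xi_k}$ is bounded. Integrating by parts,
\[
\norm{u_k}_4^4=\pair{\xi_k}{d_{A_k}^*(|u_k|^2u_k)}\le C\norm{\xi_k}_\infty\norm{u_k}_4^2\norm{\nabla_{A_k}u_k}.
\]
With constants depending on $f$ and $A$, formulas \eqref{weitz} and \eqref{trace} now give
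\[
\norm{\nabla_{A_k}u_k}^2\le C\bigl(1+\norm{F_{A_k}}\norm{u_k}_4^2\bigr)\le C\bigl(1+\norm{\nabla_{A_k}u_k}\bigr).
\]
Thus $u_k$ is bounded in $L^4$. It follows that $d_Au_k=[F_A,\xi_k]+o(1)$ and $d_A^*u_k=f+o(1)$ in $L^2$. Since $F_A$ is pointwise orthogonal to $[F_A,\xi_k]$, taking $v=u_k$ and letting $k\to\infty$ gives $\pair\psi f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
By \eqref{expand}, equation \eqref{deturck} reads
\begin{equation}\label{fixed}
Q_B(c,v)=-\pair{F_B}{d_Bv}-N_c(v),
\end{equation}
where
\[
N_c(v)=\tfrac12\pair{[c\wedge c]}{d_Bv}+\pair{F_B+d_Bc+\tfrac12[c\wedge c]}{[c\wedge v]}-\pair{d_B^*c}{[c\cdot v]}.
\]
For $c\in Y_B$, both sides of \eqref{fixed} are continuous in $v\in H_B$. We have $N_0=0$. Subtracting term by term, with $e=c-c'$,
\begin{equation}\label{difference}
|N_c(v)-N_{c'}(v)|\le\int_\Omega V|e||v|+V^{1/2}\bigl(|e||\nabla_Bv|+|\nabla_Be||v|\bigr),
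\end{equation}
where $V=C(|F_B|+|\nabla_Bc|+|\nabla_Bc'|+|c|^2+|c'|^2)$.

Suppose that $c$ and $c'$ lie in the closed $\delta$-ball of $Y_B$, with $\epsilon,\delta\le1$. Then $\norm V_M\le C(\epsilon+\delta)$. If $v$ vanishes outside $D_r$, the right side of \eqref{difference} is at most
\[
\norm V_{L^2(D_r)}\norm{|e||v|}+\norm V_{L^2(D_r)}^{1/2}\norm e_{L^4(D_r)}\norm{\nabla_Bv}+\norm{\nabla_Be}_{L^2(D_r)}\norm{V^{1/2}v}.
\]
By \eqref{mult}, this is at most $C(\epsilon+\delta)^{1/2}\norm e_{B,M}\,r^{n/2-2}\norm v_B$. Similarly $|\pair{F_B}{d_Bv}|\le C\norm{F_B}_M\,r^{n/2-2}\norm v_B$.

Define $T(c)\in H_B$ by letting $Q_B(T(c),v)$ equal the right side of \eqref{fixed}. Proposition \ref{morrey} gives
\[
\norm{T(0)}_{B,M}\le C\norm{F_B}_M,\qquad \norm{T(c)-T(c')}_{B,M}\le C(\epsilon+\delta)^{1/2}\norm{c-c'}_{B,M}.
\]
For small $\delta$ and then smaller $\epsilon$, the map $T$ is a $\frac12$-contraction of the $\delta$-ball. Its fixed point $c$ obeys the stated bound. By Lemma \ref{multiplier}, $d_B^*c=0$, and so $B+c$ is Yang--Mills on $\Omega$. Conversely, any $c$ as in the statement solves \eqref{deturck} and is therefore the fixed point.
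\end{proof}

We write $c(B)$ for this solution and define $R(B)=B+c(B)$.

\subsection{Convexity}

\begin{proposition}\label{convex}
There is a $\kappa>0$ such that the following holds for small $\delta$ and $\epsilon$. Let $B\in\A_\epsilon$, and let $c_0,c_1\in Y_B$ satisfy $\norm{c_j}_{B,M}\le\delta$ and $d_B^*c_j=0$. With $e=c_1-c_0$,
\[
\tfrac{d^2}{dt^2}\E(B+c_0+te)\ge2\kappa\norm e_B^2\qquad(0\le t\le1).
\]
\end{proposition}
\begin{proof}
With $A_t=B+c_0+te$, the second derivative is
\begin{equation}\label{second}
\norm{d_{A_t}e}^2+\pair{F_{A_t}}{[e\wedge e]}.
\end{equation}
By \eqref{expand} and \eqref{mult}, we have $\norm{F_{A_t}}_M\le C(\epsilon+\delta)$ and $\norm{d_{A_t}e-d_Be}\le C\delta\norm e_B$. Hence \eqref{second} is at least $\frac12\norm{d_Be}^2-C(\epsilon+\delta)\norm e_B^2$. Since $d_B^*e=0$, Proposition \ref{coercive} gives $\norm e_B^2\le C\norm{d_Be}^2$, and the claim follows.
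\end{proof}

\begin{remark}
Rigidity is exactly the hypothesis that this proposition needs. If $\Omega$ is not rigid, Hodge theory gives a flat connection $B$ on some bundle over $\Omega$ and a smooth $e\ne0$ with $i^*e=0$, $d_Be=0$, and $d_B^*e=0$. Then \eqref{second} vanishes at $B$, and the proposition fails for all $\epsilon$, $\delta$, and $\kappa$.
\end{remark}

\subsection{Dependence on the connection}

\begin{proposition}\label{continuity}
The map $B\mapsto c(B)$ is continuous from $\A_\epsilon$ to $W$. If $n=4$, it is real analytic.
\end{proposition}
\begin{proof}
Let $B_k\to B$ in $\A_\epsilon$. Write $c_k=c(B_k)$, $c=c(B)$, and $e_k=c_k-c$. The forms $|c_k|^2$ and $\nabla_{B_k}c_k$ have Morrey norm at most $C\epsilon$. In particular $c_k$ is bounded in $L^4$, so $\nabla_Bc_k-\nabla_{B_k}c_k\to0$ in $L^2$. Thus $e_k$ is bounded in $W$, and $d_B^*e_k\to0$ in $L^2$.

Let $\phi_k(t)=\E(B+c+te_k)$. Then $\phi_k'(0)=0$, because $B+c$ is Yang--Mills. The connections $B+c_k$ and $B_k+c_k$ differ by $o(1)$ in $L^4$, and by \eqref{expand} their curvatures differ by $o(1)$ in $L^2$. The second connection is Yang--Mills, so $\phi_k'(1)\to0$.

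The curvature of $B+c+te_k$ is the sum of a form with Morrey norm at most $C\epsilon$ and a form that is $o(1)$ in $L^2$, uniformly in $t$. Since $[e_k\wedge e_k]$ is bounded in $L^2$, the estimate of \eqref{second} in Proposition \ref{convex} gives $\phi_k''\ge\kappa\norm{e_k}_B^2-o(1)$ on $[0,1]$. Integrating, $\norm{e_k}_B\to0$. By \eqref{mult},
\[
\norm{e_k}_4^4\le C\norm{|e_k|^2}_M\norm{e_k}_B^2\to0,
\]
so $e_k\to0$ in $W$.

If $n=4$, then $\A_\epsilon$ is open, and $Y_B=H_B=W$ with norms that depend continuously on $B$. The left side of \eqref{deturck} is a continuous polynomial map $\A\times W\to W^*$. Its derivative in $c$ at $c(B)$ is the isomorphism $Q_B$ composed with $1-DT$, which is invertible because $\norm{DT}\le\frac12$. The analytic implicit function theorem gives an analytic family of solutions near $B$. By uniqueness of the fixed point, this family is $c(\cdot)$.
\end{proof}

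\subsection{Regularity and minimality}
Call $B\in\A_\epsilon$ \emph{approximable} if $B|_\Omega$ is an $L^2_d$ limit of smooth connections on $\Omega$ with $\norm F_M<\epsilon$. This is automatic if $n=4$. It is also automatic if $B$ is of class $L^{n/2}_1$, since $\norm\cdot_M\le C\norm\cdot_{n/2}$.

We use the following standard estimate \cite{u82,u82b}, \cite[Lemma 3.1]{nak}. Suppose that a smooth Yang--Mills connection on a small geodesic ball of radius $r$ has $\tau=r^{2-n/2}\norm F_{L^2}$ sufficiently small. Then $|F|\le C\tau r^{-2}$ on the ball of half the radius. Moreover, on a concentric ball of comparable radius there is a trivialization in which all derivatives of the connection form are bounded independently of the connection.

\begin{proposition}\label{regular}
Let $B\in\A_\epsilon$ be approximable, and let $A=R(B)$. Then
\begin{equation}\label{pointwise}
|F_A|\le C\epsilon\dist(\cdot,\pO)^{-2}.
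\end{equation}
Each interior point is the center of a ball, independent of $B$, with an $L^4_1$ trivialization in which $A$ is smooth and obeys $C^m$ bounds independent of $B$ for every $m$. If $B$ is smooth, then $A$ itself is smooth in the interior of $\Omega$.
\end{proposition}
\begin{proof}
First let $B$ be smooth. By \eqref{fixed} and \eqref{difference} with $c'=0$, Lemma \ref{moser} applies to $c=c(B)$ with $K=\sup|d_B^*F_B|$. So $c\in L^{2n}_\loc$. In a smooth trivialization, the equations $d_A^*F_A=0$ and $d_B^*c=0$ give
\[
|\Delta c|\le C_B(1+|c|)(1+|\nabla c|+|c|^2).
\]
If $\nabla c\in L^p_\loc$ with $2\le p\le n$, then $\Delta c\in L^s_\loc$ with $\frac1s=\frac1p+\frac1{2n}$. Elliptic regularity gives $\nabla c\in L^q_\loc$ with $\frac1q=\frac1p-\frac1{2n}$. Starting from $p=2$, we reach $q=2n$. Then $c$ is continuous, so $\Delta c\in L^{2n}_\loc$, and Schauder theory makes $c$ smooth. Since $\norm{F_A}_M\le C\epsilon$, the estimate quoted above yields the other claims.

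In general, take smooth approximations $B_k$ as in the definition. Then $R(B_k)\to A$ in $L^2_d(\Omega)$ by Proposition \ref{continuity}, so \eqref{pointwise} passes to the limit. The gauge transformations that put $R(B_k)$ in good local trivializations are bounded in $L^4_1$. A subsequence converges weakly and almost everywhere, and its limit is the required trivialization for $A$.
\end{proof}

\begin{proposition}\label{minimal}
Suppose that $\Omega$ is a smooth ball, with any metric. Let $B\in\A_\epsilon$ be approximable, and let $A=R(B)$. For every $B'\in B+L^2_{d,0}$ there is an $L^2_1$ gauge transformation $g$ on $\Omega$, equal to the identity on $\pO$, with
\[
\norm{g(B')-A}^2\le C\bigl(\E(B')-\E(A)\bigr).
\]
Thus $\E(B')\ge\E(A)$, and equality forces $g(B')=A$ with $g\in L^4_1$.
\end{proposition}
\begin{proof}
Identify $\Omega$ with the Euclidean unit ball. The two metrics give comparable norms. Write $B'=A+e$, and assume first that $B$ is smooth and that $e$ is smooth and supported in the interior.

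Solving an ordinary differential equation inward along each radius, we find $g$, equal to the identity near $\pO$, such that $q=g(B')-A$ has no radial component. This $g$ is smooth in polar coordinates up to $r=0$. Hence $dg$ and $q$ are $O(r^{-1})$ near the origin. Away from the origin, set
\[
\Phi=F_{g(B')}-F_A=d_Aq+\tfrac12[q\wedge q].
\]
Integrating by parts outside a sphere of radius $r$ leaves a boundary term of size $O(r^{n-2})$, so $\pair{F_A}{d_Aq}=0$. Therefore
\begin{equation}\label{identity}
2\bigl(\E(B')-\E(A)\bigr)=\norm\Phi^2+\pair{F_A}{[q\wedge q]}.
\end{equation}

View $q$ as a family of one-forms on $S^{n-1}$ indexed by $r$. Its covariant derivative in $r$ is $\iota_{\partial_r}\Phi$. In Euclidean norms this gives $|\partial_r(r|q|)|\le r|\Phi|$ along each radius. Since $q=0$ near $r=1$ and $n\ge3$,
\[
r^{(n-1)/2}|q|(r)\le\int_r^1s^{(n-1)/2}|\Phi|(s)\,ds.
\]
Hardy's inequality on $[0,1]$, integrated over $S^{n-1}$, yields $\norm{q/(1-r)}\le C\norm\Phi$. By \eqref{pointwise}, the last term of \eqref{identity} is at most $C\epsilon\norm\Phi^2$ in absolute value. For small $\epsilon$ this proves the inequality.

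In general, approximate $B$ as in Proposition \ref{regular}, and approximate $e\in L^2_{d,0}$ by smooth forms with interior support. The resulting $q_k$ are bounded in $L^2$, so the $g_k$ are bounded in $L^2_1$. A subsequence of the $g_k$ converges weakly and almost everywhere to some $g$. Then $q_k\to g(B')-A$ weakly in $L^2$, and the inequality survives. If $g(B')=A$, the formula for the gauge action shows that $dg\in L^4$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{main}
Let $G$ be a compact Lie group, let $P\to X$ be a smooth principal $G$-bundle over a compact Riemannian manifold of dimension $n\ge4$, and let $\Omega\subset X$ be a rigid domain. There are constants $\epsilon,\kappa,C>0$, depending only on $\Omega$ and $G$, and a map $R\colon\A_\epsilon\to\A$ with the following properties. Write $A=R(B)$ and $B_t=(1-t)A+tB$.
\begin{enumerate}
\item The connection $A$ is Yang--Mills on $\Omega$ and equal to $B$ outside $\Omega$, and $A-B\in W$. If $B$ is already Yang--Mills on $\Omega$, then $A=B$.
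\item The map $R$ is continuous and commutes with $L^4_1$ gauge transformations.
\item For $0\le s\le t\le1$,
\[
\E(B_t)-\E(B_s)\ge\kappa(t^2-s^2)\norm{A-B}_B^2,\qquad \norm{F_{B_t}}_M\le C\norm{F_B}_M.
\]
\item If $B$ is approximable, then $A$ is smooth in the interior of $\Omega$ in suitable local gauges. If also $\Omega$ is a ball, then $A$ is the unique minimizer of $\E$ in $B+L^2_{d,0}$, up to gauge.
\item If $n=4$, then $R$ is real analytic, and $B_t$ is an equivariant strong deformation retraction of $\A_\epsilon$ onto the subset of connections that are Yang--Mills on $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{existence}; its last assertion follows from uniqueness. The conditions that characterize $c(B)$ are invariant under $L^4_1$ bundle isomorphisms, so (2) follows from uniqueness and Proposition \ref{continuity}.

For (3), apply Proposition \ref{convex} with $c_0=c(B)$ and $c_1=0$. The derivative of $\E(B_t)$ vanishes at $t=0$, so it is at least $2\kappa t\norm{A-B}_B^2$ at time $t$. The curvature bound follows from \eqref{expand} and \eqref{mult}.

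Part (4) is Propositions \ref{regular} and \ref{minimal}. When $n=4$, part (3) gives $\norm{F_{B_t}}\le\norm{F_B}$ on $\Omega$, so $B_t$ stays in $\A_\epsilon$. Together with Proposition \ref{continuity}, this proves (5).
\end{proof}

For $n=4$, the quotient of $\A$ by $L^4_1$ gauge transformations is naturally homeomorphic to the quotient of the $L^2_1$ connections by $L^2_2$ gauge transformations \cite[Theorem 3.11 and Corollary 3.12]{bk}. Taking $\Omega$ to be a ball and passing to the quotient in (5), we recover \cite[Theorem 3.13]{bk}. The version for families, \cite[Theorem 3.14]{bk}, also extends.

\begin{corollary}
Let $n\ge4$, and let $\mathcal K$ be a compact family of $L^{n/2}_1$ connections. On every sufficiently small geodesic ball $\Omega$ about an interior point of $X$, the homotopy of Theorem \ref{main} is defined on all of $\mathcal K$.
\end{corollary}
\begin{proof}
By Remark \ref{uniform}, one value of $\epsilon$ works for all small geodesic balls. The functions $|F_B|^{n/2}$ for $B\in\mathcal K$ are uniformly integrable, and $\norm{F_B}_M\le C\norm{F_B}_{L^{n/2}(\Omega)}$.
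\end{proof}

\section{Repeated replacement}\label{repeated}

In this section $X$ is closed, $n=4$, and norms are taken over $X$. Using Remark \ref{uniform}, fix small $r_0$ and $\epsilon$ such that Section \ref{replacement} applies, with uniform constants, to every closed geodesic ball of radius at most $r_0$ after rescaling to unit radius.

Such a ball $\Omega$ is \emph{good} for $A$ if $\norm{F_A}_{L^2(\Omega)}<\epsilon$. In that case write $A+c_\Omega$ for the replacement on $\Omega$, and $\gamma_\Omega=\E(A)-\E(A+c_\Omega)$ for the drop in energy. Theorem \ref{main}(3) and the Sobolev inequality give the scale-invariant estimate
\begin{equation}\label{drop}
\norm{\nabla_Ac_\Omega}_{L^2(\Omega)}^2+\norm{c_\Omega}_4^2+\norm{F_{A+c_\Omega}-F_A}^2\le C\gamma_\Omega.
\end{equation}

\begin{definition}
Let $\Theta(A)$ be the supremum of $\sum_j\gamma_{\Omega_j}$ over finite collections of disjoint good balls. A sequence $A_k\in\A$ is \emph{greedy} if each $A_{k+1}$ comes from $A_k$ by replacement on such a collection and $\E(A_k)-\E(A_{k+1})\ge\frac12\Theta(A_k)$.
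\end{definition}

Every $A_0\in\A$ begins a greedy sequence. Since the energy is bounded below, $\Theta(A_k)\to0$ along any greedy sequence. If each ball in a finite family of good balls meets at most $J$ others, then the family splits into $J+1$ disjoint collections, so
\begin{equation}\label{color}
\textstyle\sum_j\gamma_{\Omega_j}\le(J+1)\Theta(A).
\end{equation}

\subsection{The drop in energy controls the gradient}
Let $\norm{\E'(A)}$ be the supremum of $\pair{F_A}{d_Av}$ over $v\in L^2_1(X)$ with $\norm v_A\le1$.

\begin{proposition}\label{gradient}
If $\E(A)\le E$, then $\norm{\E'(A)}^2\le C_E\,\Theta(A)$.
\end{proposition}
\begin{proof}
Let $\rho(x)$ be the largest $r\le r_0$ with $\norm{F_A}_{L^2(B_r(x))}\le\epsilon/2$. This function is positive and $1$-Lipschitz. Choose a maximal family of disjoint balls $B_{\rho_j/100}(x_j)$, where $\rho_j=\rho(x_j)$. Then the balls $B_{\rho_j/20}(x_j)$ cover $X$. The closed balls $\Omega_j$ of radius $\rho_j/10$ are good, and $\rho$ is comparable to $\rho_j$ on $\Omega_j$. By a volume count, each $\Omega_j$ meets a bounded number of the others. Take a subordinate partition of unity $\chi_j$ with $|\nabla\chi_j|\le C/\rho_j$.

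Since $A+c_{\Omega_j}$ is Yang--Mills on $\Omega_j$, \eqref{expand} and \eqref{drop} give
\[
|\pair{F_A}{d_A(\chi_jv)}|\le C\gamma_{\Omega_j}^{1/2}\bigl(\norm{\nabla_Av}_{L^2(\Omega_j)}+\norm{v/\rho}_{L^2(\Omega_j)}\bigr).
\]
Summing over $j$ and using \eqref{color},
\[
|\pair{F_A}{d_Av}|\le C\,\Theta(A)^{1/2}\bigl(\norm{\nabla_Av}+\norm{v/\rho}\bigr).
\]

It remains to show that $\norm{v/\rho}\le C_E\norm v_A$. If $\rho(x)<s\le r_0$, then $\int_{B_s(x)}|F_A|^2>\epsilon^2/4$. At most $8E/\epsilon^2$ such balls can be disjoint, so $\vol\{\rho<s\}\le C_Es^4$. Hence $\rho^{-2}$ is bounded in weak $L^2$, which implies $\norm{\rho^{-2}}_{L^{3/2}(B_r(x))}\le C_Er^{2/3}$. Now apply Lemma \ref{scalar}(1) on $X$ with $p=3/2$ and $u=|v|$.
\end{proof}

\subsection{Compactness and necks}
We consider a sequence of connections either on $Z=X$, or on $Z=\R^4$ by magnifying normal coordinates about points $y_k$ by factors tending to infinity.

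\begin{lemma}\label{compact}
Suppose that $\E(A_k)$ is bounded and $\Theta(A_k)\to0$. In either setting, after passing to a subsequence, there are a finite set $\Sigma\subset Z$ and a smooth Yang--Mills connection $A_\infty$ on a bundle $P_\infty\to Z$ with the following properties. Over each compact subset of $Z\setminus\Sigma$, there are $L^4_1$ bundle isomorphisms $u_k$ for large $k$ with $u_k(A_k)\to A_\infty$ in $L^2_d$. As measures,
\begin{equation}\label{measure}
|F_{A_k}|^2\rightharpoonup\mu=|F_{A_\infty}|^2+\sum_{p\in\Sigma}m_p\delta_p,\qquad m_p\ge\epsilon^2.
\end{equation}
If $Z=\R^4$, then $A_\infty$ extends to a Yang--Mills connection on the round $S^4$.
\end{lemma}
\begin{proof}
Let $\mu$ be a weak limit of the measures, and let $\Sigma$ be its set of atoms of mass at least $\epsilon^2$. Take a locally finite cover of $Z\setminus\Sigma$ by open balls $U_\alpha$, each concentric with a closed ball $\Omega_\alpha$ satisfying $\mu(\Omega_\alpha)<\epsilon^2$. We take $U_\alpha$ small enough relative to $\Omega_\alpha$ for Proposition \ref{regular} to apply on it. In the magnified setting, $\Omega_\alpha$ stands at step $k$ for the geodesic ball with the same center and radius.

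For large $k$ the ball $\Omega_\alpha$ is good for $A_k$. Let $A_k+c_{k,\alpha}$ be the replacement. The quantities in \eqref{drop} tend to zero. By Proposition \ref{regular} and a diagonal argument, there are $L^4_1$ trivializations $u_{k,\alpha}$ over $U_\alpha$ in which $A_k+c_{k,\alpha}=d+a_{k,\alpha}$, with $a_{k,\alpha}$ converging smoothly to a Yang--Mills connection form $a_\alpha$. Thus $u_{k,\alpha}(A_k)\to d+a_\alpha$ in $L^2_d$.

To patch these trivializations, consider $e_k=c_{k,\alpha}-c_{k,\beta}$ on $U_\alpha\cap U_\beta$. Subtract the two equations \eqref{fixed} and use \eqref{difference}. This shows that, after a cutoff, $e_k$ satisfies the hypothesis of Lemma \ref{moser} on small balls in the overlap, with $K=0$. Hence $e_k\to0$ in $L^8_\loc$. The transition maps $g_k=u_{k,\alpha}u_{k,\beta}^{-1}$ satisfy
\[
|dg_k-g_ka_{k,\beta}+a_{k,\alpha}g_k|\le C|e_k|.
\]
They are therefore bounded in $L^8_{1,\loc}$. A subsequence converges locally uniformly, and then, by this inequality, in $L^8_{1,\loc}$. The limit solves $dg=ga_\beta-a_\alpha g$ and so is smooth. These limits and the forms $a_\alpha$ define $P_\infty$ and $A_\infty$ over $Z\setminus\Sigma$.

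Regard $u_{k,\alpha}$ as an isomorphism onto $P_\infty|_{U_\alpha}$. Then $u_{k,\beta}u_{k,\alpha}^{-1}\to1$ in $L^8_{1,\loc}\subset C^0_\loc$. Let $\chi_\beta$ be a partition of unity subordinate to the cover. Let $\pi$ be the nearest-point projection onto $G$ from a neighborhood of $G$ in the space of matrices; it commutes with left and right multiplication by $G$. On any compact set, $u_k=\pi(\sum_\beta\chi_\beta u_{k,\beta})$ is defined for large $k$, and $u_ku_{k,\alpha}^{-1}\to1$ in $L^8_{1,\loc}$. This gives the convergence and \eqref{measure}. Uhlenbeck's theorem that point singularities of finite-energy Yang--Mills connections in dimension four are removable \cite{u82b} extends $A_\infty$ over $\Sigma$ and over infinity.
\end{proof}

\begin{lemma}\label{neck}
In normal coordinates about a point, let $\mathcal N=\{a<|x|<b\}$ with $16a<b\le r_0$, and let $\mathcal N'\subset\mathcal N$ be the part where $|x|<4a$ or $|x|>b/4$. If $\norm{F_A}_{L^2(\mathcal N)}<\epsilon$, then
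\[
\norm{F_A}_{L^2(\mathcal N)}\le C\bigl(\Theta(A)^{1/2}+\norm{F_A}_{L^2(\mathcal N')}\bigr),
\]
with $C$ independent of $a$ and $b$.
\end{lemma}
\begin{proof}
Multiply the metric by $|x|^{-2}$. This preserves the energy and the Yang--Mills equation. Since $r_0$ is small, the new metric extends to a metric on $\R\times S^3$ that is $C^2$-close to the product. All norms below use this metric. Put $f=|F_A|$ and $L=d^*d+1$.

Cover $\{2a\le|x|\le b/2\}$ by the half-size balls of a family of geodesic balls $\Omega_j\subset\mathcal N$ of the original metric, with centers $x_j$ and radii $|x_j|/4$, each meeting a bounded number of the others. Take a partition of unity $\chi_j$ subordinate to the half-size balls, with uniform $C^2$ bounds. Let $f_j=|F_{A+c_{\Omega_j}}|$. By \eqref{drop} and \eqref{color},
\[
\textstyle\sum_j\norm{f-f_j}^2_{L^2(\Omega_j)}\le C\Theta(A).
\]
The Weitzenb\"ock curvature term on two-forms of the product $\R\times S^3$ equals $2$. Also $f_j\le C\epsilon$ on the support of $\chi_j$, by \eqref{pointwise}. The Bochner formula and Kato's inequality therefore give $Lf_j\le0$ weakly on the half-size ball.

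Let $\zeta\ge0$ be a cutoff with uniform $C^2$ bounds, equal to $1$ on $\mathcal N\setminus\mathcal N'$ and supported in $\{2a\le|x|\le b/2\}$. Solve $L\phi=\zeta f$ on the cylinder. Then $\phi\ge0$ and $\norm\phi_{L^2_2}\le C\norm{\zeta f}$. We obtain
\[
\int fL(\zeta\phi)=\sum_j\int fL(\chi_j\zeta\phi)\le\sum_j\int(f-f_j)L(\chi_j\zeta\phi)\le C\Theta(A)^{1/2}\norm{\zeta f}.
\]
On the other hand, $L(\zeta\phi)=\zeta^2f+[L,\zeta]\phi$. The commutator is supported in the closure of $\mathcal N'$ and has $L^2$ norm at most $C\norm{\zeta f}$. Hence $\norm{\zeta f}\le C(\Theta(A)^{1/2}+\norm f_{L^2(\mathcal N')})$.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{iteration}
Let $A_k$ be a greedy sequence on a closed four-manifold $X$, starting from any $A_0\in\A$.
\begin{enumerate}
\item Every subsequence has a further subsequence that converges, in the sense of Lemma \ref{compact}, to a smooth Yang--Mills connection $A_\infty$ away from a finite set $\Sigma$. Each mass $m_p$ in \eqref{measure} is a finite sum of terms $\int_{S^4}|F_\omega|^2$, where the $\omega$ are nonflat Yang--Mills connections on $S^4$ obtained as rescaled limits. In particular,
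\[
\lim_{k\to\infty}\E(A_k)=\E(A_\infty)+\sum_\omega\E(\omega).
\]
\item If $\Sigma$ is empty for one subsequence, then $\sum_k\norm{A_{k+1}-A_k}_{L^2_d}<\infty$, and the whole sequence converges in $\A$ to a Yang--Mills connection on $P$.
\end{enumerate}
The conclusion of (2) holds whenever $\E(A_0)$ is less than the energy of every nonflat Yang--Mills $G$-connection on $S^4$.
\end{theorem}
\begin{proof}
For (1), Lemma \ref{compact} gives the convergence. We decompose the masses by the usual rescaling induction, as in \cite[Section 4.7]{ms}. Put $\eta=\epsilon^2/3$. Let $p$ be a concentration point of mass $m\ge3\eta$, in either setting of Lemma \ref{compact}. Choose a closed ball $\mathcal B$ about $p$ with $\mu(\mathcal B)<m+\eta$. Let $\lambda_k$ be the least radius of a ball with center $y_k\in\frac12\mathcal B$ on which $|F_{A_k}|^2$ has integral $m-\eta$. Then $\lambda_k\to0$. Also $y_k\to p$, since any limit of the $y_k$ is an atom of mass greater than $\eta$.

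Magnify about $y_k$ by $\lambda_k^{-1}$ and apply Lemma \ref{compact}. We obtain a Yang--Mills connection $\omega$ on $S^4$ and finitely many masses $m_i$. By the choice of $\lambda_k$, each $m_i\le m-\eta$.

For $\Lambda\ge1$, small $\sigma$, and large $k$, the integral of $|F_{A_k}|^2$ over the annulus $\Lambda\lambda_k<|x-y_k|<\sigma$ is less than $2\eta<\epsilon^2$. Both limit measures are finite. Hence the integrals over the two ends of the annulus tend to zero if we let $k\to\infty$ and then let $\Lambda\to\infty$ and $\sigma\to0$. By Lemma \ref{neck}, so does the integral over the whole annulus. Thus
\[
m=\int_{S^4}|F_\omega|^2+\sum_im_i.
\]
Induction on $\lfloor m/\eta\rfloor$, discarding any flat $\omega$, proves (1).

For (2), we use the \L ojasiewicz--Simon inequality of Feehan \cite[Theorem 23.17]{feehan} and Feehan and Maridakis \cite{fm}. It gives $\theta\in[\frac12,1)$ and $C$ such that
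\begin{equation}\label{loj}
|\E(A)-\E(A_\infty)|^\theta\le C\norm{\E'(A)}
\end{equation}
for all smooth $A$ in an $L^2_1$ neighborhood of $A_\infty$. By density it holds for $L^2_1$ connections there. Both sides are gauge invariant. By the homeomorphism of quotient spaces quoted after Theorem \ref{main}, it therefore holds on an $L^2_d$ ball $\mathcal U$ about $A_\infty$, say of radius $\sigma$.

The numbers $w_k=\E(A_k)-\E(A_\infty)$ decrease to zero. If some $w_k$ vanishes, the sequence is constant from then on by \eqref{drop}, so assume $w_k>0$. Choose a large index $l$ in the given subsequence, and apply the single isomorphism $u_l$ to the entire sequence. By equivariance, the result is a greedy sequence on $P_\infty$, which we again call $A_k$. We may assume that $A_l$ is within $\sigma/2$ of $A_\infty$.

As long as $A_k\in\mathcal U$, \eqref{loj} and Proposition \ref{gradient} give $w_k^\theta\le C(w_k-w_{k+1})^{1/2}$. Summing \eqref{drop} over the disjoint balls used at step $k$, we get
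\[
\norm{A_{k+1}-A_k}_{L^2_d}\le C(w_k-w_{k+1})^{1/2}\le C\,\frac{w_k-w_{k+1}}{w_k^\theta}\le C\bigl(w_k^{1-\theta}-w_{k+1}^{1-\theta}\bigr).
\]
Here $C$ does not depend on $l$, so we may also assume $Cw_l^{1-\theta}<\sigma/2$. By induction the sequence stays in $\mathcal U$ for $k\ge l$, and its increments are summable. Its limit is Yang--Mills because $\norm{\E'(A_k)}\to0$. Applying the continuous affine map $u_l^{-1}$ proves (2).

Under the final hypothesis, the energy identity in (1) forces $\Sigma$ to be empty.
\end{proof}

\section{Linear estimates}\label{linear}

We return to a domain $\Omega$ in any dimension $n\ge4$. All constants are independent of the bundle and of the connection.

\subsection{Coercivity}

\begin{proposition}\label{coercive}
If $\Omega$ is rigid, there are $\epsilon,C>0$ such that $\norm c_B^2\le CQ_B(c,c)$ for all $B\in\A_\epsilon$ and $c\in H_B$.
\end{proposition}
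\begin{proof}
For small $\epsilon$, formulas \eqref{weitz}, \eqref{trace}, and \eqref{mult} give $\norm c_B^2\le2Q_B(c,c)+C\norm c^2$. If the proposition fails, there are thus connections $B_k$, possibly on different bundles, and smooth forms $c_k$ with $i^*c_k=0$ such that
\[
\norm{c_k}=1,\qquad \norm{c_k}_{B_k}\le C,\qquad Q_{B_k}(c_k,c_k)\to0,\qquad \norm{F_{B_k}}\to0.
\]
Because $c_k$ is smooth, these four conditions survive when $B_k$ is replaced by a close enough smooth approximation in $L^2_d$. So assume that $B_k$ is smooth.

Cover $\Omega$ by finitely many coordinate balls and half-balls $U$. In the radial gauge centered at $y\in U$, the connection form $b^y$ satisfies
\[
|b^y(x)|\le C\int_0^1|F|(y+t(x-y))\,dt.
\]
Square and integrate over $x$ and $y$, changing variables in $x$ for $t\ge\frac12$ and in $y$ for $t\le\frac12$. We find a center $y$ with $\norm{b^y}_{L^2(U)}\le C\norm F_{L^2(U)}$. Hence on each $U$ we may write $B_k=d+b_k$ with $b_k\to0$ in $L^2$.

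In these trivializations, $\nabla c_k=\nabla_{B_k}c_k-[b_k,c_k]$. The first term is bounded in $L^2$ and the second tends to zero in $L^1$. Also $|c_k|$ is bounded in $L^{2n/(n-2)}$ by the Kato and Sobolev inequalities. By Rellich's theorem and interpolation, a subsequence converges in $L^2(U)$ to a form $c\in L^2_1(U)$ with $dc=0$ and $d^*c=0$. The condition $i^*c_k=0$ says that integration by parts for $dc_k$ produces no boundary term on $\pO$. This passes to the limit, so $i^*c=0$.

The transition functions are $G$-valued and satisfy $dg_k=g_kb_k-b_k'g_k\to0$ in $L^2$. A subsequence converges almost everywhere to a locally constant cocycle, which defines a homomorphism $\rho\colon\pi_1(\Omega)\to G$. The local limits patch to a $\mathfrak g_\rho$-valued form $c$ with $\norm c=1$, $dc=0$, $d^*c=0$, and $i^*c=0$. By the Hodge theorem for manifolds with boundary, $c$ represents a nonzero class in $H^1(\Omega,\pO;\mathfrak g_\rho)$. This contradicts rigidity.
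\end{proof}

\begin{remark}\label{uniform}
Rescale a small geodesic ball to unit radius. Its metric is then smoothly close to the Euclidean one, so $h\ge1$ and the Ricci tensor is small. Proposition \ref{coercive} follows with uniform constants from \eqref{weitz}, \eqref{mult}, and the inequality $\norm u^2\le C(\norm{\nabla u}^2+\int_\pO u^2)$ for $u=|c|$. The other constants in Sections \ref{prelim}, \ref{replacement}, and \ref{linear} are uniform for metrics near the Euclidean one. The quantity $\norm{F_B}_M$ is unchanged by rescaling.
\end{remark}

\subsection{Morrey estimates}
We first run finitely many steps of Moser iteration. The sets $D_r$ may meet $\pO$.

\begin{lemma}\label{moser}
There is an $\epsilon_0>0$ for which the following holds. Suppose $\norm{F_B}_M\le\epsilon_0$, and let $V\ge0$ satisfy $\norm V_M\le\epsilon_0$. Let $K\ge0$ be a constant, let $r\le1$, and let $z\in H_B$ satisfy
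\[
|Q_B(z,v)|\le\int_\Omega(V|z|+K)|v|+V^{1/2}\bigl(|z||\nabla_Bv|+|\nabla_Bz||v|\bigr)
\]
for all $v\in H_B$ vanishing outside $D_r$. Then
\[
r^{(n-1)/2}\norm z_{L^{2n}(D_{r/2})}+r\norm{\nabla_Bz}_{L^2(D_{r/2})}\le C\bigl(\norm z_{L^2(D_r)}+Kr^{2+n/2}\bigr).
\]
\end{lemma}
\begin{proof}
Take $k>Kr^2$, $m>k$, $\beta\ge0$, and a Lipschitz cutoff $0\le\eta\le1$ vanishing outside $D_r$. Set
\[
w=(|z|^2+k^2)^{1/2},\qquad w_m=\min(w,m),\qquad v=\eta^2w_m^{2\beta}z,\qquad u=\eta w_m^\beta w,
\]
\[
I=\int\eta^2w_m^{2\beta}|\nabla_Bz|^2,\qquad J=\int|\nabla\eta|^2w_m^{2\beta}w^2.
\]
Then $v\in H_B$ and $u\in L^2_1$. The identity $z\cdot\nabla_Bz=w\nabla w$ gives $|\nabla w|\le|\nabla_Bz|$, and hence
\[
\pair{\nabla_Bz}{\nabla_Bv}\ge\tfrac12I-2J,\qquad \norm{\nabla u}^2\le C_\beta(I+J),
\]
\[
|\nabla_Bv|\le(1+2\beta)\eta^2w_m^{2\beta}|\nabla_Bz|+2\eta|\nabla\eta|w_m^{2\beta}w.
\]
Insert $v$ in the hypothesis. Using \eqref{weitz}, $K|z|\le r^{-2}w^2$, and Young's inequality, we obtain
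\[
I\le C_\beta\Bigl(J+\int_\Omega(V+|F_B|+r^{-2})u^2+\int_\pO u^2\Bigr).
\]
If $\epsilon_0$ is small in terms of $\beta$, then Lemma \ref{scalar}(1) and \eqref{trace} let us absorb the potential and boundary terms, leaving
\[
I+\norm u_{L^2_1}^2\le C_\beta\bigl(J+r^{-2}\norm u^2\bigr).
\]

Let $m\to\infty$. The case $\beta=0$ gives the gradient bound. Put $\chi=n/(n-2)$. By the Sobolev inequality, the estimate bounds $w$ in $L^{2\chi(\beta+1)}$ on a smaller ball by its $L^{2(\beta+1)}$ norm on a larger one, with the scale-invariant power of $r$. Apply it on nested balls with $\beta+1=1,\chi,\chi^2,\dots$ until the exponent is at least $2n$. Only finitely many values of $\beta$ occur, and they determine $\epsilon_0$. Finally, let $k$ decrease to $Kr^2$.
\end{proof}

\begin{proposition}\label{morrey}
Let $\Omega$ be rigid, and let $B\in\A_\epsilon$ with $\epsilon$ small. Let $\ell$ be a linear functional on $H_B$ such that, for all $x\in\Omega$ and $r>0$,
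\[
|\ell(v)|\le\Lambda r^{n/2-2}\norm v_B\qquad\text{whenever $v$ vanishes outside $D_r(x)$.}
\]
Then there is a unique $c\in H_B$ with $Q_B(c,\cdot)=\ell$, and $\norm c_{B,M}\le C\Lambda$.
\end{proposition}
\begin{proof}
Taking $r$ larger than the diameter shows that $\ell$ is bounded. Proposition \ref{coercive} then gives existence, uniqueness, and $\norm c_B\le C\Lambda$.

Fix $x$ and $r\le1$. Solve $Q_B(u,\cdot)=\ell$ in the closed subspace of $H_B$ of forms vanishing outside $D_r$. Coercivity, followed by the H\"older and Sobolev inequalities for $|u|$, gives
\[
\norm u_B\le C\Lambda r^{n/2-2},\qquad \norm u\le Cr\norm u_B\le C\Lambda r^{n/2-1}.
\]
Lemma \ref{moser} applies to $z=c-u$ with $V=0$ and $K=0$. For $\theta\le\frac12$, H\"older's inequality yields
\[
\norm c_{L^2(D_{\theta r})}\le C(\theta r)^{(n-1)/2}\norm z_{L^{2n}(D_{r/2})}+\norm u\le C\theta^{(n-1)/2}\norm c_{L^2(D_r)}+C\Lambda r^{n/2-1}.
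\]
So $\psi(r)=r^{1-n/2}\norm c_{L^2(D_r)}$ satisfies $\psi(\theta r)\le C\theta^{1/2}\psi(r)+C_\theta\Lambda$. Fix $\theta$ with $C\theta^{1/2}\le\frac12$. Since $\psi\le C\Lambda$ on $[\theta,1]$, iteration gives $\psi\le C\Lambda$ on $(0,1]$.

The gradient bound of Lemma \ref{moser} now gives
\[
\norm{\nabla_Bc}_{L^2(D_{r/2})}\le Cr^{-1}\norm z_{L^2(D_r)}+\norm u_B\le C\Lambda r^{n/2-2}.
\]
Larger radii are covered by the bound on $\norm c_B$.
\end{proof}

\end{document}
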